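\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\title{Polynomial Representation Growth of Arithmetic Groups:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

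\begin{abstract}
Let $G$ be a simply connected semisimple group over a global field. By a theorem of Lubotzky and Martin, completed in characteristic $2$ by García Rodríguez, an arithmetic subgroup of $G$ with the weak Congruence Subgroup Property has Polynomial Representation Growth. We give a short proof which treats all characteristics and all root systems together. Its main step bounds coadjoint orbits from below, at all places at once, by applying the pigeonhole principle and a Vandermonde determinant along one rational curve in $G$.
\end{abstract}

\section*{Introduction}

For a group $\Gamma$, let $r_n(\Gamma)$ count the irreducible complex representations of dimension $n$, up to isomorphism, and put
\[
\zeta_\Gamma(s)=\sum_{n\geq 1} r_n(\Gamma)n^{-s}.
\]
The group has \textbf{Polynomial Representation Growth} (PRG) if $r_n(\Gamma)$ is bounded by a polynomial in $n$. This happens exactly when $\zeta_\Gamma(s)$ is finite for some $s>0$. Following \cite[Chapter 3]{GR}, we count representations with finite image, and continuous ones if $\Gamma$ is profinite. Section \ref{sec:infinite} removes the restriction on the image.

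Fix a global field $k$ and a finite non-empty set $S$ of places which includes the archimedean ones, and write $\OO_S$ for the ring of $S$-integers. Let $G\subseteq\GL_N$ be a connected simply connected semisimple $k$-group, and let $\Gamma$ be commensurable with $G(\OO_S)=G(k)\cap\GL_N(\OO_S)$. The \textbf{weak Congruence Subgroup Property} with respect to $S$ asks that the map from the profinite completion of $G(\OO_S)$ to its congruence completion have finite kernel. Its connection with representation growth was found in \cite{LM}.

\begin{theorem*}[Lubotzky and Martin]
The weak Congruence Subgroup Property implies that $\Gamma$ has PRG, provided that $\ch k\neq2$ or that $G$ has no factor of type $A_1$ or $C_m$.
\end{theorem*}

The proviso ensures that the Lie algebra of $G$ is perfect. García Rodríguez removed it in his thesis, and his result is the one we reprove.

\begin{theorem}[{\cite[Theorem 3.3]{GR}}]\label{th:main}
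For all $k$, $S$, $G$ and $\Gamma$ as above, the weak Congruence Subgroup Property with respect to $S$ implies that $\Gamma$ has Polynomial Representation Growth.
\end{theorem}

To our knowledge, the proof in \cite{GR} is the only one so far that covers every $G$. It starts from two local theorems, one in characteristic $0$ and one in characteristic $p$. The second is due to Jaikin. It analyses a chain of ideals in the algebra generated by the adjoint action, and it uses Zelmanov's solution of the Restricted Burnside Problem. This analysis is then repeated with constants that are uniform at almost all places. Much sharper exponents are known in particular cases, see \cite{AA} and \cite{HS}; we make no attempt to optimize ours.

We replace the two local theorems and their uniform version by one estimate, Proposition \ref{prop:orbit}. Since $G$ is unirational, it contains a rational curve $\gamma(t)$ which fixes no non-zero linear form on the Lie algebra. If a character $\chi$ of the local Lie lattice has a small orbit, then many well separated values of $t$ move $\chi$ to the same point. The entries of $\Ad\gamma(t)$ have bounded degree, so this forces a Vandermonde determinant, times a fixed constant, to annihilate $\chi$. The curve is defined over $k$, and for that reason the constants do not depend on the place.

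The steps around this estimate are known. The reduction to an adelic group is that of \cite{LM} and \cite{GR}, and the Euler product is taken from \cite{LL}. Bounding a dimension by an orbit of characters of an abelian congruence quotient is standard Clifford theory, used in this way in \cite[\S7]{LL} and \cite{GR}. In characteristic $0$, bounds for the level in terms of the dimension also follow from Kirillov theory \cite{SG}. Our use of interpolation is in the spirit of the sublevel set estimates for polynomials in \cite{KM}. Lemmata \ref{lm:index}, \ref{lm:invariant} and \ref{lm:finite} are known as well, and we include their proofs.

\section{Preliminaries}

\subsection{Algebraic groups and integral models}\label{sec:models}

For $v\notin S$ we denote by $\OO_v$ the valuation ring of the completion $k_v$, by $\pi_v$ a uniformizer, by $\ord_v$ the normalized valuation and by $\F_v$ the residue field, of size $q_v$. We put $G(\widehat{\OO}_S)=\prod_{v\notin S}G(\OO_v)$ and $\g=\Lie G$. The following standard facts will be used.

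\begin{enumerate}
\item[(A)] \emph{Unirationality} \cite[Theorem 18.2]{Bo}. There is a dominant $k$-morphism to $G$ from an open $k$-subvariety of some affine space.

\item[(B)] \emph{Smooth models.} $G$ is the generic fibre of a smooth affine group scheme $\GG$ over $\OO_S$. (Take the closure of $G$ in $\GL_N$ and apply group smoothening \cite[\S7.1, Theorem 5]{BLR} at the finitely many primes where it is not smooth.) For almost all $v$, the fibre of $\GG$ over $\F_v$ is connected, semisimple and simply connected; see \cite[Corollary 3.1.11]{Co} and \cite[Exp.~XXII, \S2]{SGA}.

\item[(C)] \emph{Strong Approximation} \cite[Theorem 7.12]{PR}, \cite{Pr}. If $G$ is almost $k$-simple and $G(\OO_S)$ is infinite, then $G(\OO_S)$ is dense in $G(\widehat{\OO}_S)$.

\item[(D)] \emph{Theorems of Lang and Steinberg} \cite[\S21, \S24]{MT}. Let $H$ be a connected simply connected semisimple group over a finite field $\F_q$ of characteristic $p$. Then $H$ has a Borel subgroup $TU$ whose maximal torus $T$ and unipotent radical $U$ are defined over $\F_q$. The group $U(\F_q)$ is a Sylow $p$-subgroup of $H(\F_q)$, and its conjugates generate $H(\F_q)$.
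\end{enumerate}

We fix $\GG$ as in (B), together with generators $y_1,\dots,y_M$ of the $\OO_S$-algebra $\OO_S[\GG]$ which vanish at the identity. The Lie algebra $L=\Lie\GG$ is an $\OO_S$-lattice in $\g$. We write
\[
L_v=L\otimes\OO_v,\qquad K_v=\GG(\OO_v),\qquad
K_v(m)=\ker\bigl(K_v\to\GG(\OO_v/\pi_v^m)\bigr),
\]
so that $K_v(0)=K_v$. By Hensel's Lemma $K_v/K_v(m)=\GG(\OO_v/\pi_v^m)$, and this group has at most $q_v^{mM}$ elements. Each $K_v$ is compact and open in $G(k_v)$, and $K_v=G(\OO_v)$ for almost all $v$. Hence $K=\prod_{v\notin S}K_v$ is commensurable with $G(\widehat{\OO}_S)$.

For $1\leq r\leq m\leq 2r$ the ideal $J=\pi_v^r\OO_v/\pi_v^m\OO_v$ has square zero. The points of $\GG(\OO_v/\pi_v^m)$ that are trivial modulo $J$ are therefore given by the $J$-valued derivations at the identity, and they form the group $L\otimes J$. Dividing by $\pi_v^r$ we get the usual isomorphism
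\begin{equation}\label{eq:iso}
K_v(r)/K_v(m)\cong L_v/\pi_v^{m-r}L_v .
\end{equation}
It turns conjugation by $K_v$ into the adjoint action. For $r\leq j\leq m$ it takes the image of $K_v(j)$ onto the image of $\pi_v^{j-r}L_v$.

\subsection{Representation Growth}

\begin{lemma}[{cf.\ \cite[Lemma 2.2]{LM}}]\label{lm:index}
Let $\Lambda'$ be a subgroup of finite index $e$ in a group $\Lambda$, open if $\Lambda$ is profinite. Then $\Lambda$ has PRG if and only if $\Lambda'$ does.
\end{lemma}

\begin{proof}
Call irreducible representations $\rho$ of $\Lambda$ and $\sigma$ of $\Lambda'$ linked if $\sigma$ occurs in $\rho|_{\Lambda'}$ or, equivalently, $\rho$ occurs in $\Ind_{\Lambda'}^\Lambda\sigma$. In that case $\dim\sigma\leq\dim\rho\leq e\dim\sigma$. Thus every irreducible representation of either group is linked to at least one and at most $e$ of the other. Summing over linked pairs gives $e^{-1}\zeta_\Lambda(s)\leq\zeta_{\Lambda'}(s)\leq e^{1+s}\zeta_\Lambda(s)$ for $s>0$.
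\end{proof}

\section{CSP and Representation Growth}

We first reduce Theorem \ref{th:main} to a statement about $K$. By Lemma \ref{lm:index} we may take $\Gamma=G(\OO_S)$. The group $G$ is the direct product of its almost $k$-simple factors $G_i$. Neither the commensurability class of $\Gamma$ nor the congruence kernel depends on the embedding in $\GL_N$, so we may assume that $\Gamma=\prod_i G_i(\OO_S)$ and discard the finite factors.

Now (C) identifies the congruence completion of $\Gamma$ with $G(\widehat{\OO}_S)$. The surjection $\widehat\Gamma\to G(\widehat{\OO}_S)$ has finite kernel, so it maps some open subgroup of $\widehat\Gamma$ isomorphically onto an open subgroup of $G(\widehat{\OO}_S)$. Since $r_n(\Gamma)=r_n(\widehat\Gamma)$, Lemma \ref{lm:index} leaves us with the following theorem, in which the congruence kernel plays no role.

\begin{theorem}\label{th:adelic}
The group $K=\prod_{v\notin S}K_v$ has Polynomial Representation Growth.
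\end{theorem}

We construct the curve, use it to estimate orbits, and deduce that a representation of $K_v$ of high level has large dimension. Theorem \ref{th:adelic} then follows by summing a geometric series.

\subsection{A rational curve}

The first lemma is the dual form of \cite[Lemma 3.2.1]{GR}, and it rests on the same calculation in $\SL_2$.

\begin{lemma}\label{lm:invariant}
A linear form $\xi$ on $\g$ which is invariant under the adjoint action of $G$ is zero.
\end{lemma}

\begin{proof}
We work over an algebraic closure of $k$ and choose a maximal torus $T$. Invariance under $T$ shows that $\xi$ vanishes on every root space. Let $\alpha$ be a root. The differential of the associated homomorphism $\SL_2\to G$ sends the matrix units $e=e_{12}$ and $f=e_{21}$ into root spaces, and it sends $h=e_{11}-e_{22}$ to $H_\alpha=d\alpha^\vee(1)$. The identity
\[
(1+e)f(1+e)^{-1}=f+h-e
\]
now gives $\xi(H_\alpha)=0$. As $G$ is simply connected, the coroots generate the cocharacter lattice of $T$. So the $H_\alpha$ span $\Lie T$, and $\xi=0$.
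\end{proof}

\begin{lemma}\label{lm:curve}
There exist $d\geq1$, a polynomial $b(t)=\sum_{i=0}^d b_it^i\in\OO_S[t]$ with $b_0=1$, a point $\gamma\in\GG(\OO_S[t,1/b])$, endomorphisms $E_0=0,E_1,\dots,E_d$ of $L$ and a non-zero $a\in\OO_S$ such that
\begin{equation}\label{eq:curve}
b(t)\bigl(\Ad\gamma(t)-1\bigr)=\sum_{i=0}^d t^iE_i
\qquad\text{and}\qquad
aL\subseteq\sum_{i=1}^d E_iL .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi:\Omega\to G$ be as in (A), with $\Omega$ open in $\mathbb{A}^l$. Since $k$ is infinite, $\Omega(k)$ is Zariski dense in $\Omega$, and so $\varphi(\Omega(k))$ is Zariski dense in $G$. After a translation, $\varphi(x_0)=1$ for some $x_0\in\Omega(k)$. By Lemma \ref{lm:invariant}, no non-zero linear form on $\g$ is fixed by all of $\varphi(\Omega(k))$. As $\g$ has finite dimension, the same is true of finitely many elements $\varphi(x_1),\dots,\varphi(x_u)$ of this set.

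Choose by interpolation a polynomial map $\psi:\mathbb{A}^1\to\mathbb{A}^l$ over $k$ with $\psi(0)=x_0$ and $x_1,\dots,x_u\in\psi(k)$. Put $\gamma=\varphi\circ\psi$. Then $\gamma(0)=1$, and the domain $\psi^{-1}(\Omega)$ of $\gamma$ is the complement of the zeros of some $b\in k[t]$ with $b(0)=1$.

Replacing $b$ by a power, we can write $y_j(\gamma(t))=f_j(t)/b(t)$ with $f_j\in t\,k[t]$ for $1\leq j\leq M$. Substitute $zt$ for $t$, where $z\in\OO_S$ is a common denominator of all the coefficients. Now $b$ and the $f_j$ lie in $\OO_S[t]$, which means that $\gamma\in\GG(\OO_S[t,1/b])$. Thus $\Ad\gamma\in\End(L)\otimes\OO_S[t,1/b]$. Replacing $b$ by a power once more, we obtain the equality in \eqref{eq:curve} for some $d\geq\max(1,\deg b)$. We have $E_0=0$ because $\gamma(0)=1$.

By that equality, a linear form on $\g$ which vanishes on every $E_iL$ is fixed by $\varphi(x_1),\dots,\varphi(x_u)$, and so it is zero. Hence $L/\sum_iE_iL$ is a finitely generated torsion module, and we let $a\neq0$ annihilate it.
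\end{proof}

\subsection{Coadjoint orbits}

We keep the data of Lemma \ref{lm:curve} and define
\[
D=\frac{d(d+1)}2,\qquad c_0=|\OO_S/a\OO_S|\,(2D)^D .
\]
The characters of the additive group $L_v$ will be written additively. They form an $\OO_v$-module under $(x\chi)(X)=\chi(xX)$, on which $K_v$ acts through the adjoint action.

\begin{proposition}\label{prop:orbit}
Let $v\notin S$, and let $\chi$ be a character of $L_v$ whose $K_v$-orbit has at most $n$ elements. Then $\chi$ is trivial on $\pi_v^\ell L_v$ for some $\ell\geq0$ with $q_v^{\ell}\leq c_0n^{D}$.
\end{proposition}

\begin{proof}
Write $q=q_v$ and $\pi=\pi_v$, and define the integer $h\geq0$ by
\[
q^h\leq d(d+1)n<q^{h+1}.
\]

\begin{claim}
There are $t_0,\dots,t_d\in\OO_v$, pairwise incongruent modulo $\pi^{h+1}$, such that every $b(t_j)$ is a unit and the character $\eta=\chi\circ\Ad\gamma(t_j)-\chi$ does not depend on $j$.
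\end{claim}

The reduction of $b$ modulo $\pi$ has constant term $1$ and degree at most $d$. It is therefore non-zero at no fewer than $\max(1,q-d)\geq q/(d+1)$ points of $\F_v$. So $b$ takes unit values on at least $q^{h+1}/(d+1)>dn$ residue classes modulo $\pi^{h+1}$. Choose one $t$ in each of these classes. Then $\gamma(t)\in K_v$, so $\chi\circ\Ad\gamma(t)$ takes at most $n$ values. One of them is taken at least $d+1$ times.

\begin{claim}
Put $\Delta=\prod_{i<j}(t_j-t_i)$. Then $\chi$ is trivial on $a\Delta L_v$.
\end{claim}

Evaluate the equality in \eqref{eq:curve} at $t_j$ and compose with $\chi$. This gives
\[
\sum_{i=0}^d t_j^{\,i}\,(\chi\circ E_i-b_i\eta)=0\qquad(0\leq j\leq d).
\]
The matrix $(t_j^{\,i})$ has determinant $\Delta$. Multiplying by its adjugate we obtain $\Delta(\chi\circ E_i-b_i\eta)=0$ for every $i$. Since $E_0=0$ and $b_0=1$, the case $i=0$ says that $\Delta\eta=0$. The remaining cases then say that $\chi$ is trivial on each $\Delta E_iL_v$, and the inclusion in \eqref{eq:curve} proves the claim.

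\medskip
Take $\ell=\ord_v(a\Delta)$. Each of the $D$ factors of $\Delta$ has valuation at most $h$, so
\[
q^\ell\leq q^{\ord_v(a)}q^{hD}\leq|\OO_S/a\OO_S|\,(2Dn)^D=c_0n^D.\qedhere
\]
\end{proof}

\subsection{Level and dimension}

The \textbf{level} of a representation $\rho$ of $K_v$ is the least $m\geq0$ such that $\rho$ is trivial on $K_v(m)$.

\begin{theorem}\label{th:level}
There is a constant $c\geq1$ such that, for every $v\notin S$, every representation $\rho$ of $K_v$ of level $m\geq1$ satisfies
\[
q_v^m\leq c\,(\dim\rho)^c .
\]
\end{theorem}

\begin{proof}
Suppose that $m\geq2$. Put $r=\lceil m/2\rceil$, so that $r\leq m-1$ and $m-r\geq m/3$. By \eqref{eq:iso}, the restriction of $\rho$ to $K_v(r)$ is a sum of characters of $L_v/\pi_v^{m-r}L_v$, and $K_v$ permutes the characters that occur. Each of them thus has an orbit of size at most $\dim\rho$. Since $\rho$ is non-trivial on $K_v(m-1)$, one of them is non-trivial on $\pi_v^{m-r-1}L_v$. For this character the integer $\ell$ of Proposition \ref{prop:orbit} is at least $m-r$. Therefore
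\[
q_v^m\leq q_v^{3\ell}\leq c_0^3(\dim\rho)^{3D}.
\]

If $m=1$, then $\rho$ is a non-trivial representation of $\GG(\F_v)$. For almost all $v$, (B) and Lemma \ref{lm:finite} below give $q_v\leq(1+\dim G)\dim\rho$. At the finitely many other places $q_v$ is bounded.
\end{proof}

\begin{remark}
It follows that all representations of $K_v$ of dimension at most $n$ factor through a single quotient of order at most $(cn^c)^M$. This recovers the uniform local result \cite[Theorem 3.5]{GR}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:adelic}]
Let $s=c(M+2)$. The group $K_v$ has at most $|K_v/K_v(m)|\leq q_v^{mM}$ irreducible representations of level $m\geq1$. By Theorem \ref{th:level}, each of them contributes at most $(cq_v^{-m})^{M+2}$ to $\zeta_{K_v}(s)$. Hence
\[
\zeta_{K_v}(s)\leq 1+c^{M+2}\sum_{m\geq1}q_v^{-2m}\leq 1+2c^{M+2}q_v^{-2}.
\]
The irreducible representations of $K$ are the tensor products of irreducible representations of the $K_v$, with almost all factors trivial. So $\zeta_K(s)=\prod_{v\notin S}\zeta_{K_v}(s)$. This product is finite, because $\sum_v q_v^{-2}$ is bounded by the value at $2$ of the zeta function of $k$.
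\end{proof}

\subsection{An auxiliary result}

For level one we used a weak form of the bounds of Landazuri and Seitz \cite{LS}. It follows from the classical argument for $\SL_2(\F_q)$, which goes back to Frobenius.

\begin{lemma}\label{lm:finite}
Let $H$ be a connected simply connected semisimple group over $\F_q$. Every non-trivial representation $\rho$ of $H(\F_q)$ satisfies $q-1\leq\dim H\cdot\dim\rho$.
\end{lemma}

\begin{proof}
Take $T$ and $U$ as in (D); then $\rho$ is non-trivial on $U(\F_q)$. Let $U_i\leq U(\overline{\F}_q)$ be generated by the root groups of height at least $i$, and put $V_i=U_i\cap H(\F_q)$. Choose $i\geq1$ maximal with $\rho$ non-trivial on $V_i$. Then $\rho$ contains a non-trivial character $\chi$ of the finite abelian group $A=V_i/V_{i+1}\leq U_i/U_{i+1}$. There are at least $i$ positive roots, so $2i\leq\dim H$.

The sum $\lambda$ of the positive coroots is a cocharacter of $T$ defined over $\F_q$. For $x\in\F_q^*$, conjugation by $\lambda(x)$ acts on the vector space $U_i/U_{i+1}$ as the scalar $x^{2i}$. If $x^{2i}\neq1$, the endomorphism $\lambda(x)-1$ of $A$ is injective, hence surjective, and so $\lambda(x)$ does not fix $\chi$. The orbit of $\chi$ under $\F_q^*$ thus has at least $(q-1)/(2i)$ elements, and all of them occur in $\rho$.
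\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Representations with Infinite Image}\label{sec:infinite}

Theorem \ref{th:main} remains true when all finite dimensional irreducible representations are counted. The passage is the customary one, through the fact that a finite congruence kernel implies super-rigidity. We use that fact in the following form.

\begin{theorem*}[{\cite[\S16]{BMS}, \cite[Theorem 7.2]{Ra}; see \cite[Theorem 3.3]{LL}}]
Suppose that $G$ is absolutely almost simple and that $G(\OO_S)$ is infinite with finite congruence kernel. Then there are a subgroup $\Gamma_0\leq G(\OO_S)$ of finite index and a homomorphism from $\Gamma_0$ to a simply connected semisimple complex group $H$, trivial if $\ch k>0$, with the following property. Every irreducible representation of $\Gamma_0$ is the tensor product of an irreducible rational representation of $H$ and an irreducible representation with finite image.
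\end{theorem*}

Write $\zeta^{\mathrm{all}}$ for the series that counts all irreducible representations. By Weyl's formula, the representation of $H$ with highest weight $\sum a_j\varpi_j$ has dimension at least $\prod(a_j+1)$. Hence
\[
\zeta^{\mathrm{all}}_{\Gamma_0}(s)\leq\Bigl(\sum_{n\geq1}n^{-s}\Bigr)^{\operatorname{rank}H}\zeta_{\Gamma_0}(s),
\]
and the right-hand side is finite for large $s$ by Theorem \ref{th:main}.

A general $G$ is a product of restrictions of scalars of absolutely almost simple groups \cite[3.1.2]{Ti}. So $\Gamma$ is commensurable with a finite direct product of finite groups and of groups $\Gamma_0$ as above. The series $\zeta^{\mathrm{all}}$ is multiplicative on direct products. The proof of Lemma \ref{lm:index} also applies to it, because restriction to and induction from a subgroup of finite index preserve complete reducibility over $\mathbb{C}$. Therefore $\zeta^{\mathrm{all}}_\Gamma(s)$ is finite for large $s$.

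\end{document}
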